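# LOSS RATES AND LOSS CLUMPS IN FINITE BUFFERS WITH LONG-RANGE DEPENDENT INPUT

Claude

*Autonomous unpublished manuscript*

We study a stationary fluid queue with a finite buffer of size $b$. For fractional Brownian input with any Hurst parameter $H\in(0,1)$, we find the exact asymptotics of the loss rate as $b\to\infty$, and the limit law of a typical clump of losses. A clump lasts for a time of order $b^{2-1/H}$, and its volume is asymptotically exponential with mean of order $b^{2H-1}$. These results are special cases of a theorem for non-Gaussian traffic made of small independent contributions. In that generality, the clump law and the ratio of the loss rate to the infinite-buffer tail probability depend on the traffic only through its mean and variance function. This remains true when the Gaussian value of the loss rate itself is wrong by an unbounded factor.

**1. Introduction.** Since the work of Norros [21], the queue fed by fractional Brownian motion (fBM) has been the standard model of a link carrying long-range dependent traffic. The model is justified by central limit theorems for superpositions of heavy-tailed sources; see Mikosch et al. [19]. Its use in buffer sizing rests on two substitutions. The losses of a finite buffer are replaced by the exceedances of an infinite one, and the traffic is replaced by its Gaussian limit, even though overflow is a rare event. This paper determines the effect of both substitutions.

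Our starting point is the work of Awad and Glynn [2], who stressed that quality of service depends on how bad events cluster as well as on how often they occur. For fBM input with $1/2<H<(\sqrt{17}-1)/4$, they found the local limit of the infinite-buffer workload given that it exceeds $b$, and showed that exceedances form clumps of duration $b^{2-1/H}$. They predicted that the losses of a finite buffer also form clumps of polynomial size. They also expected their picture to persist for all $H>1/2$, and for long-range dependent light-tailed traffic in general.

Much is known about the infinite buffer with Gaussian input. The exact tail is due to Narayan [20] and Hüsler and Piterbarg [13] for fBM, and to Dieker [9] for general variance functions. Piterbarg [23] and Dębicki and Liu [8] treated the maximum workload over a time interval; the square of Pickands' constant already appears there. Dębicki, Hashorva and Liu [7] obtained conditional limits for sojourns in windows of length $O(b^{2-1/H})$, for fBM with any $H$. For non-Gaussian input, the moderate deviation results of Chang, Yao and Zajic [6] and Wischik [26] are logarithmic. The closest finer result is that of Chakrabarty and Samorodnitsky [4], on runs of large sums over a sliding window of a long-memory moving average. They require noise with a smooth density and a number of Gaussian moments that grows without bound as $H\downarrow1/2$.

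For finite buffers, exact loss asymptotics are known for Lévy input (Asmussen and Pihlsgård [1]), for subexponential input (Jelenković [14]), and for the discrete-time many-sources scaling (Likhanov and Mazumdar [18]). For Gaussian traffic, Kim and Shroff [16] proposed to approximate the loss by a fixed multiple of an infinite-buffer tail estimate. Their asymptotic analysis does not identify the prefactor. As far as we know, neither the exact loss rate nor the law of a loss clump has been found for fBM with $H\ne1/2$.

Theorem 1 gives both. For fBM, the ratio of the loss rate to the infinite-buffer tail is of order $b^{-(2H-1)(1-H)/H}$, so it has a positive finite limit only in the Brownian case (Corollary 3). The theorem also covers fractional Lévy input and superpositions of sources in the moderate deviation range. For the infinite-source Poisson model, we locate the point in this range at which the Gaussian loss rate stops being correct (Corollary 4). Theorem 2 extends the results of [2] to the same class of inputs.

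The proof uses exponential tilting as in Bahadur and Ranga Rao [3], Fourier smoothing as in Stone [25], and a second moment bound in the spirit of Pickands [22]. Related methods for asymptotically Gaussian fields are in Chan and Lai [5]. Our treatment of the limit process borrows shift invariance from Kabluchko, Schlather and de Haan [15] and Dieker and Yakir [10], and anchoring at the maximum from Planinić and Soulier [24]. The main difficulty is that the tilted drift of non-Gaussian traffic is not known to the required accuracy. We show that stationarity determines this drift up to a linear term, and that the linear term must vanish on the time scales that produce overflow.

**2. Model and main results.** We consider a sequence of fluid queues indexed by $n$. The index is suppressed, and unspecified limits are taken as $n\to\infty$. The buffer size $b$, the spare capacity $\mu>0$ and the traffic may all depend on $n$. The netput process is
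$$X(t)=Z(t)-\mu t,\qquad t\in\mathbb R.$$
Here $Z$ is centered and continuous, with stationary increments, $Z(0)=0$, finite variance $\sigma^2(t)=\operatorname{var}Z(t)$, and $Z(t)/t\to0$ a.s. as $|t|\to\infty$. We write $X(s,t)=X(t)-X(s)$, and $X(I)$ for the increment over an interval $I$. The same notation is used for other processes.

The infinite-buffer workload is $W(t)=\sup_{s\le t}X(s,t)$. The finite-buffer workload is the continuous process $Q$ with values in $[0,b]$ that satisfies
$$Q(t)=Q(s)+X(s,t)+L(s,t]-U(s,t],\qquad s<t,\tag{1}$$
where the measures $L$ and $U$ are carried by $\{Q=0\}$ and $\{Q=b\}$. Given an initial value, (1) has a unique solution [11, Chapter 2]. Applying (1) at the last zero of $Q$ before $t$ gives $Q\le W$. The zeros of $W$ are unbounded in both directions, and starting from them yields exactly one solution on $\mathbb R$. It is stationary. The *loss rate* is $\ell=\mathrm EU[0,1]$.

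A *loss clump* is the restriction of $U$ to a busy period of $Q$, when this restriction is nonzero. Its *size* $S$ is its mass, its *duration* $D$ is the diameter of its support, and its *end* is the last point of its support. The ends form a stationary point process $\Pi$. Let $\nu$ be its intensity and $\mathrm P^0$ its Palm probability, under which a typical clump ends at time $0$.

Fix $H\in(0,1)$ and put
$$T=\frac{Hb}{(1-H)\mu},\qquad u=\frac{b+\mu T}{\sigma(T)},\qquad \theta=\frac{b+\mu T}{\sigma^2(T)}.\tag{2}$$
Let $\Delta$ be the smallest positive solution of $\theta^2\sigma^2(\Delta)=2$. We assume the following, with constants $C_0\ge1$ and $\gamma\in(0,H]$ independent of $n$.

**(A1)** We have $u\to\infty$. For every $t>0$, $\sigma(tT)/\sigma(T)\to t^H$, and $\sigma^2(t\Delta)/\sigma^2(\Delta)$ converges to a limit $v(t)$.

**(A2)** For $0<s\le t\le T$, $\sigma(s)\le C_0(s/t)^\gamma\sigma(t)$. On $[T/4,4T]$, $\sigma^2$ is twice continuously differentiable and $|(\sigma^2)''|\le C_0\sigma^2(T)/T^2$.

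**(A3)** In the sense of finite-dimensional distributions, $Z=Z_1+\dots+Z_N$ for independent centered processes $Z_i$, where $N$ may depend on $n$. There is $\epsilon\to0$ such that, for all $i$ and all intervals $I,J$ of length at most $T$,
$$\mathrm E\left[Z_i(J)^2\exp\left(\frac{\theta|Z_i(I)|}{\epsilon(|I|/T)^\gamma}\right)\right]\le C_0\,\mathrm EZ_i(J)^2.$$

Conditions (A1) and (A2) involve only the variance function. Condition (A3) says that no single contribution matters on the scale $1/\theta$.

Extend $v$ evenly, with $v(0)=0$. Let $B$ be a continuous centered Gaussian process with stationary increments and variance function $v$, and put $Y=\sqrt2B-v$. This process has a unique maximizer $\tau$. Define the Pickands constant $\mathcal H$ and a process $Y^*$ by
$$\mathcal H=\lim_{t\to\infty}\frac1t\,\mathrm Ee^{\max_{[0,t]}Y},\qquad \mathrm EF(Y^*)=\frac1{\mathcal H}\,\mathrm E\big[e^{Y(\tau)}F\big(Y(\tau+\cdot)-Y(\tau)\big);\,0\le\tau\le1\big].\tag{3}$$
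Lemma 2 shows that $0<\mathcal H<\infty$ and that (3) defines a probability law. When $v(t)=|t|^{2H}$, $\mathcal H$ is the classical constant $\mathcal H_{2H}$. Let $\mathbf e$ be a standard exponential variable independent of $Y$ and $Y^*$. Finally, let
$$q(r)=\inf_{\vartheta\ge0}\mathrm Ee^{\vartheta(X(r)-b)}.$$
The space $C(\mathbb R)$ carries the topology of locally uniform convergence.

THEOREM 1. *Assume* (A1)–(A3).

(i) *The loss rate and the clump rate satisfy*
$$\ell\sim\frac{\nu}{\theta}\sim\frac{\mathcal H}{\theta\Delta}\,\mathrm P(W(0)>b)\sim\frac{\mathcal H^2}{\sqrt{2\pi}\,u\,\theta\Delta^2}\int_{T/2}^{2T}q(r)\,dr.\tag{4}$$

(ii) *Put $U^*(t)=\sup_{s\le t}(\mathbf e+Y^*(s))^+$ and $D^*=-\inf\{t:U^*(t)>0\}$. Under $\mathrm P^0$,*
$$\big(\theta S,\ D/\Delta,\ \theta(Q(\Delta\,\cdot)-b)\big)\Longrightarrow\big(\mathbf e,\ D^*,\ \mathbf e+Y^*-U^*\big)\quad\text{in }\mathbb R^2\times C(\mathbb R).$$

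The proof also gives the conditional behavior of the infinite buffer.

THEOREM 2. *Assume* (A1)–(A3). *Let $\Sigma$ be the time that $W$ spends above $b$ during its busy period containing $0$. Conditionally on $W(0)>b$,*
$$\big(\theta(W(\Delta\,\cdot)-b),\ \Sigma/\Delta\big)\Longrightarrow\Big(\mathbf e+Y,\ \int_{\mathbb R}1\{\mathbf e+Y(t)>0\}\,dt\Big).$$

For fBM this gives Theorem 1 and Corollary 2 of [2], with no restriction on $H$.

Given (A2), condition (A3) is easy to check in two basic situations. In both we may enlarge $C_0$.

*Gaussian input.* Take any $\epsilon\to0$ and split $Z$ into $N\ge(C_0u/\epsilon)^2$ i.i.d. Gaussian processes. The exponent in (A3) is then the modulus of a centered normal variable with variance at most $1$. The Cauchy–Schwarz inequality gives (A3).

*Poisson integrals.* Suppose that $Z(I)$ is the integral of a function $f_I$ against a compensated Poisson measure with intensity $\mathsf n$. Put $\phi_I=\theta f_I/(\epsilon(|I|/T)^\gamma)$. Then (A3) follows from
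$$\int f_J^2e^{2|\phi_I|}\,d\mathsf n\le C\int f_J^2\,d\mathsf n,\qquad |I|,|J|\le T.\tag{5}$$
To see this, split the Poisson measure into $N$ i.i.d. parts. By (5) and (A2), we can take $N\ge\sup_I\int\phi_I^2e^{2|\phi_I|}d\mathsf n$. If $|Z_i(I)|$ is replaced by $\pm Z_i(I)$, the expectation in (A3) equals, with $\phi=\pm\phi_I$,
$$\exp\Big(\frac1N\int(e^\phi-1-\phi)\,d\mathsf n\Big)\Big[\frac1N\int f_J^2e^\phi\,d\mathsf n+\Big(\frac1N\int f_J(e^\phi-1)\,d\mathsf n\Big)^2\Big].$$
By (5) and Cauchy–Schwarz, this is at most $e(C+1)\mathrm EZ_i(J)^2$.

Our first application has fixed traffic and a growing buffer. Write $B_H$ for standard fBM. A *fractional Lévy process*, for $H>1/2$, is the continuous version of
$$Z(t)=\int\big[(t-s)_+^{H-1/2}-(-s)_+^{H-1/2}\big]\,d\mathcal L(s),$$
where $\mathcal L$ is a centered Lévy process without Brownian part. We assume that its Lévy measure is nonzero and integrates $y^2e^{a|y|}$ for some $a>0$. Then $\sigma(t)=\sigma_0|t|^H$ for some $\sigma_0>0$.

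COROLLARY 3. *Let $Z=\sigma_0B_H$ with $0<H<1$, fix $\mu$, and let $b\to\infty$. Theorems 1 and 2 hold with $v(t)=|t|^{2H}$ and*
$$u=\frac{\mu^Hb^{1-H}}{\sigma_0H^H(1-H)^{1-H}},\qquad\frac1\theta=\frac{b}{(1-H)u^2},\qquad\Delta=T\Big(\frac2{u^2}\Big)^{1/(2H)}.$$
*Moreover,*
$$\ell\sim\frac{\mu\,\mathcal H_{2H}^2}{2^{1/H}H^{3/2}(1-H)^{1/2}}\,u^{2/H-4}e^{-u^2/2},\qquad\frac{\ell}{\mathrm P(W(0)>b)}\sim\frac{\mu\,\mathcal H_{2H}}{2^{1/(2H)}H}\,u^{1/H-2}.$$
*All these assertions, except the explicit formula for $\ell$ alone, also hold for fractional Lévy input.*

PROOF. Conditions (A1) and (A2) are immediate. For fractional Lévy input, $f_I(s,y)$ is $y$ times a function of $s$ bounded by $|I|^{H-1/2}$. Hence (5) holds with $\gamma=H-1/2$ and $\epsilon=2\theta T^\gamma/a=O(b^{1/2-H})$. For fBM,
$$-\log q(xT)=\tfrac12u^2\big[(1-H)x^{-H}+Hx^{1-H}\big]^2.$$
The bracket has its minimum $1$ at $x=1$, with second derivative $H(1-H)$. By Laplace's method, the integral in (4) is asymptotic to $Tu^{-1}e^{-u^2/2}\sqrt{2\pi/(H(1-H))}$. Substitute this in (4). □

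For $H=1/2$ we recover the classical formula $\ell\sim\mu e^{-2\mu b/\sigma_0^2}$. For $H>1/2$, loss clumps have durations of the same order as exceedance clumps, but their size $b^{2H-1}$ is of smaller order than their duration. Thus a clump is a long episode during which the average loss rate tends to zero.

Our second application concerns the models that fBM is meant to approximate. Let the traffic rate be one of the following:

- the sum of $\lambda$ i.i.d. stationary rates with values in $[0,1]$ and continuous covariance function $\varrho$;
- the number of sessions in progress, when sessions arrive as a Poisson process of rate $\lambda$ and have i.i.d. lengths distributed as $\zeta$. Here we put $\varrho(t)=\mathrm E(\zeta-t)^+$.

The law of a source, or of $\zeta$, is fixed. We assume that $\varrho$ is regularly varying with index $2H-2$, where $1/2<H<1$; see [12] for on–off sources with this property. Put $\kappa=\lambda\varrho(T)$. Let $\ell_G$ be the loss rate for Gaussian input with the same mean and variance function.

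COROLLARY 4. *Suppose that $T\to\infty$ and $\kappa^{1/2}\ll\mu\ll\kappa$.*

(i) *Theorems 1 and 2 hold with $v(t)=|t|^{2H}$ if $u^2\ll T^2\varrho(T)$, and with $v(t)=t^2$ if $u^2\gg T^2\varrho(T)$.*

(ii) *We have $|\log(\ell/\ell_G)|\le C\mu^3/\kappa^2+o(1)$. In the Poisson model, also $\log(\ell/\ell_G)\ge c\mu^3/\kappa^2+o(1)$ with $c>0$. In that model, therefore, $\ell\sim\ell_G$ if and only if $\mu\ll\kappa^{2/3}$.*

PROOF. We have $\sigma^2(t)=2\lambda\int_0^t(t-s)\varrho(s)\,ds$. The function $\sigma^2/\lambda$ is asymptotic to $\varrho(0)t^2$ at zero, and to $t^2\varrho(t)/(H(2H-1))$ at infinity by Karamata's theorem. It has no positive zero, since it would then be periodic. Potter's bounds and the identity $(\sigma^2)''=2\lambda\varrho$ give (A2) with $\gamma=1/2$. Also,
$$u^2\asymp\mu^2/\kappa\to\infty,\qquad\theta T\asymp\mu/\kappa\to0,\qquad\sigma^2(\Delta)/\lambda\asymp T^2\varrho(T)/u^2.$$
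Each source or session contributes at most $|I|$ in an interval $I$. Thus (A3) holds with $\epsilon=\theta T$, directly in the first model and by (5) in the second. Condition (A1) holds whenever $\Delta$ converges in $[0,\infty]$. The two cases in (i) are $\Delta\to\infty$ and $\Delta\to0$.

For (ii) we may pass to a subsequence on which $\Delta$ converges. By (4), it suffices to compare $q(r)$ for the two inputs, for $r\in[T/2,2T]$. By Step 2 below, both infima are attained at values $\vartheta\asymp\theta$. For such $\vartheta$, Lemma 1(c) gives
$$\log\mathrm Ee^{\vartheta Z(r)}-\tfrac12\vartheta^2\sigma^2(r)=O(\epsilon u^2)=O(\mu^3/\kappa^2).$$
In the Poisson model the left side is at least $\frac16\vartheta^3\int f_{[0,r]}^3\,d\mathsf n$. The sessions covering $[0,r]$ have intensity $\lambda\varrho(r)$, so this is at least $\frac16\vartheta^3r^3\lambda\varrho(r)\ge c\mu^3/\kappa^2$. □

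When $v(t)=t^2$ we have $Y^*(t)=-t^2$ and $D^*=\sqrt{\mathbf e}$. Superposed sources therefore produce fractional Brownian clumps in one regime and parabolic clumps in the other. Our results do not cover traffic in which a single source matters on the scale $1/\theta$.

**3. Proofs.** We measure work in units of $1/\theta$ and time in units of $\Delta$. Then $\theta=\Delta=1$ and
$$\sigma^2(1)=2,\qquad\sigma(T)=u,\qquad b=(1-H)u^2,\qquad\mu T=Hu^2.\tag{6}$$
Put $m=(\sqrt{2\pi}\,u)^{-1}\int_{T/2}^{2T}q(r)\,dr$. Assertion (4) becomes $\mathrm P(W(0)>b)\sim\mathcal Hm$ and $\ell\sim\nu\sim\mathcal H^2m$. All estimates are for large $n$. The positive constants $c,C$ may depend on fixed parameters, but not on $n$. Table 1 collects the recurring notation.

A *form* is an expression $V=a_0+\sum_ka_kZ(J_k)$ with real coefficients and $|J_k|\le T$. We set $\|V\|=\sum_k|a_k|\sigma(|J_k|)$, which depends on the representation. A family of forms is *admissible* if $\sum_k|a_k|(|J_k|/T)^\gamma$ is bounded, uniformly in $n$. An increment over an interval of length $O(T)$ is treated as an admissible form of norm $O(u)$, by cutting the interval into boundedly many pieces. Write $d\mathrm P_V=e^Vd\mathrm P/\mathrm Ee^V$. Condition (A3) is used only through the following lemma.

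LEMMA 1. *Uniformly over admissible families of forms $V,R,R'$ and complex $|z|\le1$:*

(a) $\operatorname{cov}_V(R,R')=\operatorname{cov}(R,R')+O(\epsilon\|R\|\|R'\|)$;

(b) $\mathrm E_{V+R'}R=\mathrm E_VR+\operatorname{cov}(R,R')+O(\epsilon\|R\|\|R'\|)$;

(c) $\mathrm E_Ve^{zR}=\exp\{z\mathrm E_VR+\frac12z^2\operatorname{var}R+O(\epsilon|z|^2\|R\|^2)\}$.

PROOF. We may drop constant terms. Define $V_i$, $R_i$ and $\|R\|_i$ by using $Z_i$ and its standard deviations in place of $Z$ and $\sigma$. Minkowski's inequality gives $\sum_i\|R\|_i^2\le\|R\|^2$.

Take $J=I$ in (A3). Increasing functions of $|Z_i(I)|$ are positively correlated, so the exponential in (A3) has mean at most $C_0$. In particular $\|R\|_i\le C\epsilon$. Let $K$ be the admissibility bound, and put $\zeta_i=|V_i|+|R_i|$ and $\Xi_i=e^{\zeta_i/(2K\epsilon)}$. By Jensen's inequality, $\Xi_i$ is at most a convex combination of $1$ and exponentials of the kind in (A3). Hence $\mathrm E\Xi_i\le C_0$ and, by Minkowski's inequality, $\mathrm ER_i^2\Xi_i\le C_0\|R\|_i^2$. The same bound holds for $R'$. Since $\zeta_ie^{\zeta_i}\le C\epsilon\Xi_i$ and $\mathrm ER_i=0$, we get
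$$\mathrm Ee^{V_i}=1+O(\epsilon),\qquad\mathrm ER_ie^{V_i}=O(\epsilon\|R\|_i),$$
$$\mathrm ER_iR_i'e^{V_i}=\mathrm ER_iR_i'+O(\epsilon\|R\|_i\|R'\|_i),\qquad\mathrm E|R_i|^3e^{\zeta_i}=O(\epsilon\|R\|_i^2).$$
The $Z_i$ remain independent under $\mathrm P_V$, so summing over $i$ gives (a). Part (b) follows by integrating $\frac d{da}\mathrm E_{V+aR'}R=\operatorname{cov}_{V+aR'}(R,R')$. Finally, $\mathrm E_Ve^{zR_i}=1+w_i$, where
$$w_i=z\mathrm E_VR_i+\tfrac12z^2\mathrm ER_i^2+O(\epsilon|z|^2\|R\|_i^2)=O(\epsilon|z|\|R\|_i).$$
Multiplying the identities $1+w_i=\exp(w_i+O(|w_i|^2))$ gives (c). □

PROOF OF THEOREMS 1 AND 2. Steps 1–6 describe the netput near the two ends of an interval over which it gains about $b$. Step 7 shows that all such intervals in a busy period nearly coincide. Steps 8 and 9 transfer this description to the queues. Two auxiliary lemmas follow the proof.

*Step* 1. *Second-order estimates.* The function $\sigma$ is subadditive. Together with (A2), this makes both limits in (A1) locally uniform. It also gives, for fixed $M$,
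$$\sigma(t)\le Ct^\gamma\ \ (0\le t\le M),\qquad\sigma(t)\ge ct^\gamma\ \ (1\le t\le T),\qquad cu\le T\le Cu^{1/\gamma}.\tag{7}$$
If $0<t\le\delta T$, some multiple $kt$ lies in $[\delta T,2\delta T]$, and $\sigma(t)/t\ge\sigma(kt)/(kt)$. Hence, uniformly in such $t$,
$$\frac{ut}{T\sigma(t)}\le(2\delta)^{1-H}+o(1),\qquad\frac{\sigma(t)}u\le C_0\delta^\gamma.$$
Taking $t=1$ shows that $u=o(T)$, and so $\mu=o(u)$.

Put $\xi_r=X(-r,0)-b$ and $X_r(s)=X(-r-s,-r)$. Then
$$2\operatorname{cov}(\xi_r,X(t))=2\operatorname{cov}(\xi_r,X_r(t))=\sigma^2(r+t)-\sigma^2(r)-\sigma^2(t),$$
$$2\operatorname{cov}(X_r(s),X(t))=\sigma^2(r+s+t)-\sigma^2(r+s)-\sigma^2(r+t)+\sigma^2(r).$$
On $[T/4,4T]$ we have $\sigma^2\le Cu^2$ and $|(\sigma^2)''|\le Cu^2/T^2$, and hence $|(\sigma^2)'|\le Cu^2/T$. Let $r\in[T/3,3T]$ and $|s|,|t|\le\delta T$, with $\delta\le1/24$. The two expressions above are then bounded in modulus by $C|t|u^2/T+\sigma^2(t)$ and $C|st|u^2/T^2$. Therefore the pairwise correlations of $\xi_r$, $X(t)$ and $X_r(s)$ have modulus at most
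$$C(\delta^\gamma+\delta^{1-H})+o(1),\tag{8}$$
with $C$ independent of $\delta$. In particular, they are $o(1)$ for bounded $s$ and $t$.

*Step* 2. *The saddle point.* Let $\Lambda(\vartheta,r)=\log\mathrm Ee^{\vartheta\xi_r}$. By Lemma 1(c) and (6), uniformly for bounded $\vartheta$ and bounded $x\ge0$,
$$\Lambda(\vartheta,xT)=u^2\big[\tfrac12\vartheta^2x^{2H}-\vartheta(1-H+Hx)+o(1)\big].\tag{9}$$
For $r=xT\in[T/4,4T]$ and bounded $\vartheta$, Lemma 1(a) gives $\partial_\vartheta^2\Lambda\ge cu^2$. So the convex function $\Lambda(\cdot,r)$ has a unique minimizer $\vartheta_r=(1-H+Hx)x^{-2H}+o(1)$.

Put $\psi(x)=x^H/(1-H+Hx)$. Then $\psi\le1$, with equality only at $x=1$, and
$$q(xT)=\exp\{-u^2/(2\psi(x)^2)+o(u^2)\},\qquad m=e^{-u^2/2+o(u^2)}.\tag{10}$$
By (7) and (10), the integral of $q$ over $[T/4,4T]$ is asymptotically carried by $|r/T-1|\le\delta$, for every $\delta>0$.

For an interval $I$ of length $r$, put $V_I=\vartheta_r(X(I)-b)$. Write $\mathrm P_r$ for $\mathrm P_{V_{[-r,0]}}$. Thus $\mathrm Ee^{V_I}=q(r)$ and $\mathrm E_r\xi_r=0$.

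*Step* 3. *The drift near the endpoints.* Put $g(t)=\Lambda(\vartheta_r,r+t)-\Lambda(\vartheta_r,r)$ and $d_r=g(1)$. We claim that, uniformly for $r\in[T/3,3T]$ and bounded $s,t$,
$$q(r+t)=q(r)e^{d_rt+o(1)},\tag{11}$$
$$\vartheta_r\mathrm E_rX(t)=d_rt-\vartheta_r^2v(t)+o(1),\tag{12}$$
$$|\mathrm E_rX(s,t)|\le C(1+|d_r|)|t-s|^\gamma,\tag{13}$$
and that (12) and (13) also hold with $X_r$ in place of $X$.

By stationarity of the increments,
$$g(s+t)=\log\mathrm E_r\exp\{\vartheta_rX_r(s)+\vartheta_rX(t)\}.$$
So $g_2(s,t)=g(s+t)-g(s)-g(t)$ is a mixed second difference of a log-Laplace transform. It equals $\vartheta_r^2$ times an average of covariances of $X_r(s)$ and $X(t)$ under admissible tilts. By Lemma 1(a), (7) and (8), $g_2(s,t)=o(1)|t|^\gamma$. The identity
$$\int_0^1[g(s+t)-g(s)]\,ds=\int_0^t[g(s+1)-g(s)]\,ds$$
now gives
$$g(t)-d_rt=\int_0^tg_2(s,1)\,ds-\int_0^1g_2(s,t)\,ds=o(1)|t|^\gamma.$$
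Consequently $g(t)-g(s)=g(t-s)+g_2(s,t-s)=d_r(t-s)+o(1)|t-s|^\gamma$.

Lemma 1(c) gives $g(t)=\vartheta_r\mathrm E_rX(t)+\frac12\vartheta_r^2\sigma^2(t)+o(1)$, which proves (12). Next let $V=\vartheta_r(\xi_r+X(s))$. By Lemma 1(c) and then (b),
$$g(t)-g(s)=\log\mathrm E_Ve^{\vartheta_rX(s,t)}=\vartheta_r\mathrm E_rX(s,t)+O(\sigma(t-s)),$$
which proves (13). Both arguments apply equally to $X_r$.

For (11), take $V=\vartheta_r(\xi_r+X(t))$. Lemma 1(b) and (8) give
$$\mathrm E_V\xi_r=\mathrm E_r\xi_r+o(u)=o(u),\qquad\mathrm E_VX(t)=-\mu t+o(u)=o(u).$$
Hence $\partial_\vartheta\Lambda(\vartheta_r,r+t)=o(u)$. Since $\partial_\vartheta^2\Lambda\ge cu^2$, the value $\Lambda(\vartheta_r,r+t)=\log q(r)+g(t)$ exceeds the minimum $\log q(r+t)$ by $o(1)$.

*Step* 4. *The slope $d_r$ is typically small.* Let $\bar q$ be the probability measure on $[T/2,2T]$ with density proportional to $q$. Fix $p>0$. By (11), $q(r)e^{p|d_r|}$ is at most $(1+o(1))(q(r+p)+q(r-p))$. It is also at most $2\int_{|t|\le p+1}q(r+t)\,dt$. With Step 2, these bounds give
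$$\limsup_n\int e^{p|d_r|}\,\bar q(dr)\le2,\qquad\sum_{r\in\mathbb Z\cap[T/3,3T]}q(r)e^{p|d_r|}\le Cum.\tag{14}$$
The first bound does not depend on $p$. By Markov's inequality, $d_r\to0$ in $\bar q$-probability.

*Step* 5. *A bound for two intervals.* Let $\omega(J)$ be the Hölder seminorm of order $\gamma/2$ of $X$ on $J$. Fix $K,M,p\ge1$. Let $I=[j,k]$ and $I'=[j',k']$ be subintervals of $[-KT,KT]$, with lengths $r,r'\in[T/3,3T]$. Put
$$V=\tfrac12(V_I+V_{I'}),\qquad h=|j-j'|+|k-k'|,\qquad\bar\omega=\max_{a\in\{j,k,j',k'\}}\omega([a-M,a+M]).$$
We claim that, for all $x\in\mathbb R$ and $y\ge0$,
$$\mathrm E[e^{p\bar\omega};\,x\le V\le x+1]\le e^{-x}\mathcal B,\tag{15}$$
$$\mathrm E[e^{\bar\omega};\,V\ge-p\bar\omega,\ |V|\ge y]\le e^{-y}\mathcal B,\tag{16}$$
where $\mathcal B$ denotes a quantity of the form
$$\mathcal B=Cu^{-1}\sqrt{q(r)q(r')}\,\exp\{C|d_r|+C|d_{r'}|-ch^{2\gamma}\}.$$

Let $R=V_{I'}-V_I$ and $\rho^2=\operatorname{var}R$. We first show that $R$ has an admissible representation with $\|R\|\le C\rho$, and that $\rho\ge ch^\gamma$ when $h\ge2$. Choose $\delta$ so that (8) is at most $1/4$. If $h\le\delta T$, write
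$$R=\text{const}+(\vartheta_{r'}-\vartheta_r)Z(j,k)+\vartheta_{r'}Z(k,k')+\vartheta_{r'}Z(j',j).$$
By (8), $\rho^2$ is at least half the sum of the three variances, and both assertions follow using (7).

If $h>\delta T$, use instead that the covariance of $Z(T\,\cdot)/u$ converges locally uniformly to that of $B_H$. The values of $B_H$ at distinct nonzero times are linearly independent, so compactness gives $\rho\ge cu$. Both assertions follow again. The same compactness argument gives $\operatorname{var}V\ge cu^2$ for all $h$.

By Lemma 1(c),
$$q(r)q(r')=(\mathrm Ee^V)^2\,\mathrm E_Ve^{R/2}\,\mathrm E_Ve^{-R/2}=(\mathrm Ee^V)^2e^{\rho^2/4+O(\epsilon\rho^2)}.$$
Thus $\mathrm Ee^V\le\sqrt{q(r)q(r')}\,e^{-\rho^2/9}$.

Now let $J$ lie within distance $M$ of one of the four endpoints, and put $R_J=\pm p'X(J)/|J|^\gamma$ with $p'$ fixed. These forms are admissible, with $\|R_J\|\le C$. Since $V=V_I+R/2=V_{I'}-R/2$, (13) and Lemma 1(b) give $|\mathrm E_VR_J|\le C(1+|d_r|+|d_{r'}|+\rho)$. Lemma 1(c) then yields
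$$\mathrm Ee^{V+R_J}\le\sqrt{q(r)q(r')}\,e^{-\rho^2/9+C(1+|d_r|+|d_{r'}|+\rho)}\le u\mathcal B.$$
To gain the factor $u^{-1}$, we use the strictly positive kernel
$$\chi(x)=\int_{-1}^1(1-|w|)^2e^{iwx}\,dw=\frac{4(x-\sin x)}{x^3}.$$
By Lemma 1(c), $|\mathrm E_{V+R_J}e^{iwV}|\le e^{-cu^2w^2}$ for $|w|\le1$. Hence
$$\mathrm P_{V+R_J}(x\le V\le x+1)\le C\,\mathrm E_{V+R_J}\chi(V-x)\le C/u.$$
It follows that $\mathrm E[e^{R_J};x\le V\le x+1]\le e^{-x}\mathcal B$. Apply Lemma 3 to the restriction of $\mathrm P$ to $\{x\le V\le x+1\}$, with $p'$ large enough. This proves (15).

To obtain (16), sum (15) over integers $x$ with $|x|\ge y-1$. For $x<0$, first insert the factor $e^{2(x+1)+2p\bar\omega}$, which is at least $1$ on the event in question. Each term is then at most $e^{-|x|}\mathcal B$.

*Step* 6. *A local limit theorem.* Let $Y'$ be an independent copy of $Y$. Let $\Psi(x,y,y')$ be a bounded measurable function on $\mathbb R\times C[-M,M]^2$ that vanishes unless $x+\max y+\max y'\ge0$. Suppose that, for almost every $x$, it is a.s. continuous at $(x,Y,Y')$. We claim that
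$$\frac1m\int_{T/2}^{2T}\mathrm E\Psi(\xi_r,X,X_r)\,dr\longrightarrow\int_{\mathbb R}e^{-x}\,\mathrm E\Psi(x,Y,Y')\,dx.\tag{17}$$
The right side converges absolutely, because $\mathrm Ee^{\max_{[-M,M]}Y}<\infty$.

The left side is $\int\phi\,d\bar q$, where $\phi(r)=\sqrt{2\pi}\,u\,\mathrm E\Psi(\xi_r,X,X_r)/q(r)$. Take $I=I'=[-r,0]$ in Step 5. If $\Psi\ne0$ then $\xi_r\ge-2M\bar\omega$, so (16) gives $|\phi(r)|\le Ce^{C|d_r|}$. By (14), $\phi$ is uniformly integrable. By Steps 2 and 4, it therefore suffices to show that $\phi(r)$ tends to the right side of (17) along any subsequence and any choice of $r=r_n$ with $r/T\to1$ and $d_r\to0$.

For such $r$ we have $\vartheta_r\to1$. Let $R$ be a fixed linear combination of values of $X$ and $X_r$, and let $R_\infty$ be the same combination of values of $Y$ and $Y'$. By (12), (A1) and (8),
$$\mathrm E_rR\to\mathrm ER_\infty,\qquad\operatorname{var}R\to\operatorname{var}R_\infty,\qquad\operatorname{cov}(R,\xi_r)=o(u),\qquad\operatorname{var}\xi_r\sim u^2.$$
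Fix $a\in\mathbb R$. By Lemma 1(c), $\mathrm E_re^{iw\xi_r/u+iR}\to e^{-w^2/2}\mathrm Ee^{iR_\infty}$, and its modulus is at most $Ce^{-w^2/8}$ for $|w|\le(1+|a|)u$. By dominated convergence and Fourier inversion,
$$\begin{aligned}\sqrt{2\pi}\,u\,\mathrm E_r[\chi(\xi_r)e^{ia\xi_r+iR}]&=\sqrt{2\pi}\int(1-|w/u-a|)_+^2\,\mathrm E_re^{iw\xi_r/u+iR}\,dw\\&\to2\pi(1-|a|)_+^2\,\mathrm Ee^{iR_\infty}=\mathrm Ee^{iR_\infty}\int\chi(x)e^{iax}\,dx.\end{aligned}$$
Apply Lévy's continuity theorem, and recall that $\chi>0$ and $d\mathrm P=q(r)e^{-\vartheta_r\xi_r}d\mathrm P_r$. For every continuous $\varphi\ge0$ with compact support, the image of the measure $\sqrt{2\pi}\,u\,q(r)^{-1}\varphi(\xi_r)\,d\mathrm P$ under $(\xi_r,X,X_r)$ converges to
$$\varphi(x)e^{-x}dx\otimes\operatorname{Law}(Y,Y')$$
in finite-dimensional distributions. By (15) these measures are tight, so they converge weakly. By (16), the event $|\xi_r|\ge y$ contributes at most $Ce^{-cy}$ to $\phi(r)$. Letting $\varphi\uparrow1$ proves (17).

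*Step* 7. *Localization.* Write $\omega_j=\omega([j,j+1])$. We first find a constant $K\ge4$, a sequence $\eta_n\to0$, and an event $\Omega$ with $\mathrm P(\Omega^c)\le e^{-(1/2+c)u^2}$ on which the following hold:

(a) $|Z(t)|\le\mu(|t|+KT)/4$ for all $t\in\mathbb R$;

(b) $\omega_j\le\eta_nu^2$ for all integers $|j|\le KT+1$;

(c) every point of $\mathcal E=\{(s,t):-KT\le s\le t\le KT,\ X(s,t)\ge b\}$ has $2T/3\le t-s\le3T/2$.

For (a), let $O_j$ be the oscillation of $Z$ on $[(j-1)KT,jKT]$. By (A1) and (A2), $\sigma(xKT)\le2C_0x^\gamma K^Hu$ for $0<x\le1$. Lemmas 1(c) and 3 give $\mathrm E\exp(c_\gamma K^{-H}O_1)\le Ce^{3C_0^2u^2}$, where $c_\gamma$ depends only on $\gamma$. Put $a=\mu KT/8=HKu^2/8$. Since $H<1$, we can fix $K$ so large that $\mathrm E(O_1-a)^+\le e^{-u^2}$.

The maximal ergodic inequality states that $\mathrm P(\sup_kk^{-1}\sum_{j=1}^k\zeta_j>a)\le\mathrm E\zeta_1/a$ for any stationary nonnegative sequence $(\zeta_j)$. Apply it to $\zeta_j=(O_j-a)^+$, in each time direction. Outside an event of probability $2e^{-u^2}/a$, we get $|Z(t)|\le2a\lceil|t|/(KT)\rceil$ for all $t$. This implies (a).

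For (b), Lemmas 1(c) and 3 give $\mathrm Ee^{p(\omega_0-\mu)}\le C$ for every fixed $p$. Since $\mu=o(u)$, we have $\mathrm E\omega_0^p=O(u^p)$, and $\mathrm P(\omega_0>\eta u^2)\le e^{-2u^2}$ for every fixed $\eta>0$. The latter bound persists if $\eta=\eta_n\to0$ slowly enough. A union bound, using (7), gives (b).

If (b) holds and (c) fails, then $X(j,k)\ge b-2\eta_nu^2$ for one of $O(T^2)$ pairs of integers with $x=(k-j)/T\in[0,2K+1]\setminus[3/4,4/3]$. Use (9) with $\vartheta=1/(1-H+Hx)$. Each such event has probability at most $\exp\{u^2(\psi(x)^2/2-1+o(1))\}\le e^{-(1/2+c)u^2}$. This completes the construction of $\Omega$.

Let $A=\{\max_{[0,1]}W\ge b\}$. On any interval, the oscillation of $W$ is at most that of $X$. So on $A\cap\Omega$, property (b) shows that $W>0$ on any fixed bounded interval. Let $(\alpha,\beta)$ be the busy period of $W$ containing $0$. Then $\alpha$ is the largest minimizer of $X$ on $(-\infty,0]$, we have $W=X(\alpha,\cdot)$ on $[\alpha,\beta]$, and $X(\beta)=X(\alpha)\le0$. Property (a) gives $|\alpha|\le KT/3$ and $X(\alpha)\ge-\mu KT/4$, and then $\beta\le2KT/3$. Hence
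$$(\alpha,t)\in\mathcal E\quad\text{whenever }t\in[\alpha,\beta]\text{ and }W(t)\ge b.\tag{18}$$

For integers $j,k$, let $A_{jk}$ be the event that $X(s,t)\ge b$ for some $s\in[j,j+1]$ and $t\in[k,k+1]$. Let $\mathsf N$ count the integers $j\in[-3T,-T/3]$ for which $A_{j0}$ occurs. Then $A\cap\Omega\subset\{\mathsf N\ge1\}\subset A$. Put $\Omega_M=\Omega\cap\{\operatorname{diam}\mathcal E\le M-1\}$, with the diameter taken in the maximum norm. We claim that, for every fixed $p$,
$$\mathrm E\mathsf N^2\le Cm,\qquad\mathrm E[(1+\omega_0)^p;A]\le Cm,\qquad\lim_{M\to\infty}\limsup_n\frac{\mathrm P(A\setminus\Omega_M)}m=0.\tag{19}$$

Apply Step 5, with window size $1$, to $I=[j,0]$ and $I'=[j',k']$, both with lengths in $[T/3,3T]$. On $A_{j0}\cap A_{j'k'}$ we have $V\ge-C\bar\omega$. So (16) gives $\mathrm E[e^{\omega_0};A_{j0}\cap A_{j'k'}]\le\mathcal B$. Sum over $j$, keeping $j'-j$ and $k'$ fixed. By Cauchy–Schwarz and (14), the sum is at most $Cme^{-ch^{2\gamma}}$, where $h=|j'-j|+|k'|$.

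Summing over all offsets bounds $\mathrm E\mathsf N^2$. The zero offset bounds $\mathrm E[e^{\omega_0};A\cap\Omega]$. On $(A\cap\Omega)\setminus\Omega_M$, some pair with $h\ge(M-3)/2$ occurs, so the tail of the sum over offsets bounds the probability of this event. Finally, Hölder's inequality, the moment bounds on $\omega_0$ and (10) give $\mathrm E[(1+\omega_0)^p;\Omega^c]=o(m)$. This proves (19).

*Step* 8. *The infinite buffer.* Define a measure $\Gamma$ on $C(\mathbb R)$ by $\int F\,d\Gamma=\int_{\mathbb R}e^{-x}\mathrm EF(x+Y)\,dx$. We claim that, as finite measures,
$$m^{-1}\mathrm P(W-b\in\cdot\,;A)\Longrightarrow\mathcal H\,\Gamma\big(\,\cdot\,;\ \max\nolimits_{[0,1]}w\ge0\big).\tag{20}$$

Let $F$ be continuous with $|F|\le1$, and suppose that it depends only on the path on $[-M,M]$, where $M\ge2$. Put $G(w)=F(w)1\{\max_{[0,1]}w\ge0\}$. Let $\tau_M(y)$ be the smallest maximizer of $y$ on $[-M,M]$, and define
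$$\Psi(x,y,y')=1\{0\le\tau_M(y')\le1\}\,G\big(x+\max\nolimits_{[-M,M]}y'+y\big),\qquad\Phi=\int_{T/2}^{2T}\Psi(\xi_r,X,X_r)\,dr.$$
If $s_r$ is the largest minimizer of $X$ on $[-r-M,-r+M]$, the integrand equals
$$1\{-r-1\le s_r\le-r\}\,G(X(s_r,\cdot)-b).$$
Therefore $|\Phi|\le2\mathsf N$.

Suppose that $A\cap\Omega_M$ occurs and the integrand is nonzero at $r$. Then $(s_r,t)\in\mathcal E$ for some $t\in[0,1]$. By (18), $|\alpha-s_r|\le M-1$. Thus $\alpha\in[-r-M,-r+M]$, which forces $s_r=\alpha$. Conversely, $s_r=\alpha$ for every $r\in[-\alpha-1,-\alpha]$, and this interval lies in $[T/2,2T]$ by (c). Hence $\Phi=G(W-b)$ on $A\cap\Omega_M$. Both sides vanish off $A$. By (19) and Cauchy–Schwarz,
$$\lim_{M\to\infty}\limsup_n\,m^{-1}\mathrm E|\Phi-G(W-b)|=0.$$
Lemma 2(a) shows that $\Psi$ has the continuity required in Step 6. Translating $x$ in (17) gives
$$m^{-1}\mathrm E\Phi\to\mathrm E\big[e^{\max_{[-M,M]}Y};\,0\le\tau_M(Y)\le1\big]\int G\,d\Gamma.$$
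As $M\to\infty$, the first factor tends to $\mathcal H$, by Lemma 2(b) and domination by $e^{\max_{[0,1]}Y}$. This proves (20).

The restriction of $\Gamma$ to $\{w(0)>0\}$ is the law of $\mathbf e+Y$, and $\Gamma(w(0)=0)=0$. So (20) gives $\mathrm P(W(0)>b)\sim\mathcal Hm$ and the convergence of paths in Theorem 2. On $A\cap\Omega_M$, (18) gives $\Sigma=\int_{-M}^M1\{W(t)>b\}\,dt$. This functional of $W-b$ is a.s. continuous at $\mathbf e+Y$, whose zero set is Lebesgue null. Letting $M\to\infty$ and using (19) completes the proof of Theorem 2.

*Step* 9. *The finite buffer.* We begin with a pathwise bound:
$$U[0,1]+\Pi[0,1]\le C(1+\omega_0)^{2/\gamma}\,1_A.\tag{21}$$
Off $A$ we have $Q\le W<b$ on $[0,1]$, so the left side vanishes. In general, divide $[0,1]$ into $\lceil(1+\omega_0)^{2/\gamma}\rceil$ equal intervals. On each of them $X$ oscillates by at most $1<b$, so $Q$ cannot visit both barriers. Each interval therefore contains at most one clump end and at most one unit of loss. This proves (21).

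Now work on $A\cap\Omega_M$. By (18), $W<b$ on $[\alpha,\beta]\setminus[1-M,M]$. Put $\bar U(t)=\max_{\alpha\le s\le t}(W(s)-b)^+$. The process $W-\bar U$ is at most $b$, and $\bar U$ increases only when it equals $b$. The process is positive on $(\alpha,-M]$, where it equals $W$. It is also positive on $[-M,M]$, by property (b). Since $Q(\alpha)=0$, uniqueness in (1) gives
$$Q(t)=W(t)-\bar U(t),\qquad U(\alpha,t]=\bar U(t),\qquad\alpha\le t\le M.$$
No loss occurs in $(M,\beta]$, and $Q(\beta)=0$.

Thus $[-M,M]$ lies in a single busy period of $Q$, whose losses are determined by the path $w=W-b$ on $[-M,M]$. The cumulative loss is $U_w^M(t)=\max_{-M\le s\le t}w(s)^+$. If $w(\tau_M)>0$, where $\tau_M=\tau_M(w)$, the clump has size $w(\tau_M)$. It starts at $\iota_M=\inf\{t\ge-M:w(t)>0\}$ and ends at $\tau_M$.

Let $F$ be bounded and continuous on $\mathbb R^2\times C(\mathbb R)$, and suppose that it depends on the path only on $[1-M,M-1]$. Write $S_t,D_t$ for the size and duration of the clump ending at $t$. On $A\cap\Omega_M$ we have shown that
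$$U[0,1]=U_w^M(1)-U_w^M(0),$$
$$\sum_{t\in\Pi\cap[0,1]}F(S_t,D_t,Q(t+\cdot)-b)=1\{0\le\tau_M\le1,\ w(\tau_M)>0\}\,F\big(w(\tau_M),\tau_M-\iota_M,(w-U_w^M)(\tau_M+\cdot)\big).$$
All four expressions are always bounded by $C(1+\omega_0)^{2/\gamma}1_A$, by (21) and the oscillation bound for $W$. By (19) and Cauchy–Schwarz, their expectations on $A\setminus\Omega_M$, divided by $m$, vanish as $n\to\infty$ and then $M\to\infty$. The moment bound in (19) also gives uniform integrability.

The right sides are $\Gamma$-a.e. continuous functions of $w$. This follows from Lemma 2(a), and from the fact that the first passage time of a given path is continuous in the path at all but countably many levels. We may therefore apply (20). Then let $M\to\infty$. The two limiting integrands are dominated by $(\max_{[0,1]}w)^+$ and $C1\{\max_{[0,1]}w\ge0\}$, which are $\Gamma$-integrable. With $U_w(t)=\sup_{s\le t}w(s)^+$, Lemma 2(b) gives
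$$\frac\ell m\to\mathcal H\int[U_w(1)-U_w(0)]\,\Gamma(dw)=\mathcal H^2.$$
For the second identity, use $x+Y(\tau)$ as the variable of integration in the definition of $\Gamma$. By (3), the image of $\Gamma(\,\cdot\,;0\le\tau\le1,\ w(\tau)>0)$ under $w\mapsto w(\tau+\cdot)$ is $\mathcal H$ times the law of $\mathbf e+Y^*$. By the definition of the Palm probability,
$$\frac\nu m\,\mathrm E^0F(S,D,Q-b)\to\mathcal H^2\,\mathrm EF(\mathbf e,D^*,\mathbf e+Y^*-U^*).$$
Taking $F=1$ completes part (i) of Theorem 1, and general $F$ gives part (ii). □

LEMMA 2. (a) *Almost surely, $Y(t)\to-\infty$ as $|t|\to\infty$, and $Y$ has a unique maximizer on $\mathbb R$ and on any given compact interval. For $M\ge2$, $\tau_M(Y)\notin\{0,1\}$ a.s.*

(b) *The limit $\mathcal H$ in* (3) *exists, and*
$$\mathcal H=\int[U_w(1)-U_w(0)]\,\Gamma(dw)=\mathrm E[e^{Y(\tau)};\,0\le\tau\le1]\in(0,\infty).$$

PROOF. By (7), $v(t)\le C|t|^{2\gamma}$ on bounded sets and $v(t)\ge c|t|^{2\gamma}$ for $|t|\ge1$. So $B$ has a continuous version, and its supremum on a compact interval has Gaussian tails. As $\sqrt v$ is subadditive, $\mathrm P(\max_{[k,k+1]}Y>-v(k)/4)\le Ce^{-cv(k)}$. The Borel–Cantelli lemma gives $Y(t)\to-\infty$.

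Subadditivity also gives $v(t)>0$ for $t\ne0$. A continuous Gaussian process on a $\sigma$-compact metric space, whose increments between distinct points have positive variance, a.s. has at most one maximizer [17, Lemma 2.6]. This proves uniqueness.

Next, $\Gamma$ is invariant under time shifts; compare [15]. Indeed, under the probability $e^{Y(s)}d\mathrm P$, the Gaussian process $Y(s+\cdot)-Y(s)$ has the covariance of $Y$, and its mean at $t$ is
$$-v(s+t)+v(s)+2\operatorname{cov}(B(s,s+t),B(s))=-v(t).$$
The invariance follows on translating $x$ by $Y(s)$ in the definition of $\Gamma$.

Let $G_t$ be the set of paths whose unique maximizer on $[t-1,t+1]$ is $t$. A path belongs to $G_t$ for at most countably many $t$, so $\Gamma(G_t)=0$ for almost every $t$. By shift invariance this holds for every $t$. Hence $\mathrm P(Y\in G_t)=0$, which finishes (a).

For (b), note that $\int e^{-x}(x+y)^+dx=e^y$. Thus $a(t)=\mathrm Ee^{\max_{[0,t]}Y}$ equals $\int(\max_{[0,t]}w)^+d\Gamma$. Shift invariance and domination by $(\max_{[0,1]}w)^+$ give, as $t\to\infty$,
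$$a(t+1)-a(t)=\int\big[(\max\nolimits_{[-t,1]}w)^+-(\max\nolimits_{[-t,0]}w)^+\big]d\Gamma\to\int[U_w(1)-U_w(0)]\,d\Gamma.$$
This proves that $\mathcal H$ exists, is finite, and satisfies the first equality. Split the last integral according to the interval $[k,k+1)$ that contains $\tau$, and shift by $k$. It becomes
$$\sum_{k\in\mathbb Z}\int_{\{0\le\tau<1\}}[U_w(1-k)-U_w(-k)]\,d\Gamma=\int_{\{0\le\tau<1\}}w(\tau)^+\,d\Gamma=\mathrm E[e^{Y(\tau)};\,0\le\tau\le1].$$
If this were zero, shift invariance would give $\Gamma(k\le\tau\le k+1)=0$ for all $k$, which is impossible. □

The last lemma is a standard chaining bound, stated for an arbitrary finite measure.

LEMMA 3. *Let $\mathsf m$ be a finite measure and $\zeta$ a continuous process on $[0,1]$. Suppose that $\int\exp(|\zeta(s,t)|/|t-s|^\gamma)\,d\mathsf m\le a$ for all $s\ne t$. Then the Hölder seminorm $\omega$ of $\zeta$ of order $\gamma/2$ satisfies $\int e^{c_\gamma\omega}d\mathsf m\le C_\gamma a$, with positive constants depending only on $\gamma$.*

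PROOF. Let $\zeta_k=2^{k\gamma}\max_j|\zeta(j2^{-k},(j+1)2^{-k})|$, so that $\int e^{\zeta_k}d\mathsf m\le2^ka$. The dyadic decomposition of an interval uses at most two intervals of each generation. Hence $\omega\le2\sum_{k\ge0}2^{-k\gamma/2}\zeta_k$. The weights $w_k=(1-2^{-\gamma/2})2^{-k\gamma/2}$ sum to one, and Jensen's inequality gives
$$\exp\Big(\sum_kw_k(\zeta_k-k\log2)\Big)\le\sum_kw_k2^{-k}e^{\zeta_k}.$$
Integrate, and use $\sum_kkw_k<\infty$. □

TABLE 1. *Recurring notation in Section 3.*

| Symbol | Meaning |
|---|---|
| $m$ | $(\sqrt{2\pi}\,u)^{-1}\int_{T/2}^{2T}q(r)\,dr$ |
| $\xi_r$, $X_r(s)$ | $X(-r,0)-b$ and $X(-r-s,-r)$ |
| $\vartheta_r$, $\mathrm P_r$ | optimal tilt for $\xi_r$, and the tilted law |
| $d_r$ | $\Lambda(\vartheta_r,r+1)-\Lambda(\vartheta_r,r)$ |
| $A$ | the event $\max_{[0,1]}W\ge b$ |
| $\mathcal E$ | pairs $s\le t$ in $[-KT,KT]$ with $X(s,t)\ge b$ |
| $\Gamma$ | image of $e^{-x}dx\otimes\mathrm P$ under $x+Y$ |

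**REFERENCES**

[1] Asmussen, S. and Pihlsgård, M. (2007). Loss rates for Lévy processes with two reflecting barriers. *Math. Oper. Res.* **32**.

[2] Awad, H. and Glynn, P. (2009). Conditional limit theorems for regulated fractional Brownian motion. *Ann. Appl. Probab.* **19**. arXiv:0912.1928.

[3] Bahadur, R. R. and Ranga Rao, R. (1960). On deviations of the sample mean. *Ann. Math. Statist.* **31**.

[4] Chakrabarty, A. and Samorodnitsky, G. (2023). Clustering of large deviations in moving average processes: the long memory regime. arXiv:2301.01936.

[5] Chan, H. P. and Lai, T. L. (2006). Maxima of asymptotically Gaussian random fields and moderate deviation approximations to boundary crossing probabilities of sums of random variables with multidimensional indices. *Ann. Probab.* **34**.

[6] Chang, C.-S., Yao, D. D. and Zajic, T. (1999). Large deviations, moderate deviations, and queues with long-range dependent input. *Adv. in Appl. Probab.* **31**.

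[7] Dębicki, K., Hashorva, E. and Liu, P. (2023). Sojourns of fractional Brownian motion queues: transient asymptotics. arXiv:2308.15662.

[8] Dębicki, K. and Liu, P. (2016). Extremes of stationary Gaussian storage models. *Extremes* **19**. arXiv:1506.05821.

[9] Dieker, A. B. (2005). Extremes of Gaussian processes over an infinite horizon. *Stochastic Process. Appl.* **115**.

[10] Dieker, A. B. and Yakir, B. (2014). On asymptotic constants in the theory of extremes for Gaussian processes. *Bernoulli* **20**.

[11] Harrison, J. M. (1985). *Brownian Motion and Stochastic Flow Systems.* Wiley, New York.

[12] Heath, D., Resnick, S. and Samorodnitsky, G. (1998). Heavy tails and long range dependence in on/off processes and associated fluid models. *Math. Oper. Res.* **23**.

[13] Hüsler, J. and Piterbarg, V. (1999). Extremes of a certain class of Gaussian processes. *Stochastic Process. Appl.* **83**.

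[14] Jelenković, P. R. (1999). Subexponential loss rates in a GI/GI/1 queue with applications. *Queueing Systems* **33**.

[15] Kabluchko, Z., Schlather, M. and de Haan, L. (2009). Stationary max-stable fields associated to negative definite functions. *Ann. Probab.* **37**.

[16] Kim, H. S. and Shroff, N. B. (2001). Loss probability calculations and asymptotic analysis for finite buffer multiplexers. *IEEE/ACM Trans. Networking* **9**.

[17] Kim, J. and Pollard, D. (1990). Cube root asymptotics. *Ann. Statist.* **18**.

[18] Likhanov, N. and Mazumdar, R. R. (1999). Cell loss asymptotics for buffers fed with a large number of independent stationary sources. *J. Appl. Probab.* **36**.

[19] Mikosch, T., Resnick, S., Rootzén, H. and Stegeman, A. (2002). Is network traffic approximated by stable Lévy motion or fractional Brownian motion? *Ann. Appl. Probab.* **12**.

[20] Narayan, O. (1998). Exact asymptotic queue length distribution for fractional Brownian traffic. *Adv. Perform. Anal.* **1**.

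[21] Norros, I. (1994). A storage model with self-similar input. *Queueing Systems* **16**.

[22] Pickands, J., III (1969). Upcrossing probabilities for stationary Gaussian processes. *Trans. Amer. Math. Soc.* **145**.

[23] Piterbarg, V. I. (2001). Large deviations of a storage process with fractional Brownian motion as input. *Extremes* **4**.

[24] Planinić, H. and Soulier, P. (2018). The tail process revisited. *Extremes* **21**.

[25] Stone, C. (1965). A local limit theorem for nonlattice multi-dimensional distribution functions. *Ann. Math. Statist.* **36**.

[26] Wischik, D. (2001). Moderate deviations in queueing theory. Preprint, Statistical Laboratory, Cambridge.
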